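\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*),leftmargin=*}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
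\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Generic continua by folding:\\ a short proof of the Barto\v{s}--Kubi\'s classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto\v{s} and Kubi\'s realized the pseudo-arc and the $P$-adic pseudo-solenoids as Fra\"iss\'e limits and as generic outcomes of a Banach--Mazur game. They then classified the Fra\"iss\'e, generic, and cofinal objects arising from an arbitrary family of connected polyhedra. We give a short elementary proof of these results.

The positive part rests on one fact: maps from a hereditarily indecomposable continuum to the circle lift approximately through every circle map of degree one. We prove it by cancelling folds. Homeomorphisms are then obtained as intersections of nested closed relations, and amalgamation becomes a corollary. The negative part follows from an evasion argument on a triod. The theorems of Bing, Fearnley, Rogers, and Russo that enter the original proof are not used.
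\end{abstract}

\tableofcontents

\section{Introduction}

Hereditarily indecomposable continua were built by amalgamation well before the method was linked with Fra\"iss\'e theory: Mioduszewski~\cite{Mio} worked with maps of the interval, and Rogers~\cite{Rog} with maps of the circle. Irwin and Solecki~\cite{IS} made the link and characterized the pseudo-arc by an approximate homogeneity property. Irwin~\cite{Irw} treated the universal pseudo-solenoid in the same way (see Iyer~\cite{Iye} for a recent application), and Kubi\'s~\cite{Kub13} obtained the pseudo-arc as an approximate Fra\"iss\'e limit of intervals.

Barto\v{s} and Kubi\'s~\cite{BK} completed this picture. For every set of primes $P$ they showed that the $P$-adic pseudo-solenoid is the Fra\"iss\'e limit of the circle maps whose degrees have all their prime factors in $P$. Their work leads to a classification valid for every family $\cP$ of connected polyhedra. Among the $\cP$-like continua there is a Fra\"iss\'e object exactly when $\cP$ contains nothing but the point and the arc, and there is a generic object exactly when $\cP$ contains nothing but the point, the arc, and the circle. Their proof passes through a general Fra\"iss\'e theory of MU-categories, a calculus of crooked maps, and a type functor. It also draws on Rogers' uniformization theorem~\cite{Rog} and his results on self-entwined continua, on Fearnley's classification~\cite{Fea} or alternatively a theorem of Kawamura~\cite{Kaw}, and on Russo's theorem~\cite{Rus} that common models do not exist.

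\bigskip

Here we prove both the classification (Theorem~\ref{thm:polyhedra}) and the characterizations of the Fra\"iss\'e limits (Theorem~\ref{thm:limit}) in full, using only the standard facts listed in Section~\ref{sec:prelim}. The saving comes from reversing the order of the argument. In~\cite{BK} amalgamation produces a limit, which must then be identified. We show at the outset that hereditary indecomposability implies the extension property. One short lemma then gives uniqueness, universality, and homogeneity, for the arc and the circle together. Bing's uniqueness theorem~\cite{Bin}, the $P$-adic case of Fearnley's theorem, and the required theorem of Russo are proved along the way. The abstract theory of~\cite{BK}, which has other applications, is not our subject.

Several ingredients have precedents. Lifting through a single fold is the criterion of Krasinkiewicz and Minc~\cite{KM}, in the form given to it by Oversteegen and Tymchatyn~\cite{OT} and by Hoehn and Oversteegen~\cite[Theorem~8]{HO}. The idea of iterating folds comes from the latter two papers. The resulting lifting property goes back to~\cite{OT} for the interval, and Kawamura~\cite[Theorem~7]{Kaw} proved a version for circle-like continua. Bice and Malicki~\cite{BM} reproved Bing's theorem by building homeomorphisms from relations, in their case between finite graphs. Ruling out a common model by separability and long spirals is Waraszkiewicz's idea~\cite{War}; for walks on a triod see~\cite{Rus} and~\cite[Section~20]{MT}. Our contribution is the direct route, whose main steps are the proofs of Theorem~\ref{thm:lift}, Lemma~\ref{lem:match}, and Proposition~\ref{prop:split}.

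\subsection{Summary of the structure and results}

\noindent\textbf{Continua and folds} (Section~\ref{sec:folds}).
\begin{itemize}
\item Maps of hereditarily indecomposable continua lift through circle maps of degree one (Theorem~\ref{thm:lift}). The interval and the other degrees reduce to this case.
\item Compositions of folds can be arbitrarily crooked (Lemma~\ref{lem:crooked}).
\end{itemize}

\noindent\textbf{Generic objects} (Section~\ref{sec:generic}).
\begin{itemize}
\item The second player can force a hereditarily indecomposable limit of the right kind (Proposition~\ref{prop:game}).
\end{itemize}

\noindent\textbf{Fra\"iss\'e limits} (Section~\ref{sec:fraisse}).
\begin{itemize}
\item Nested relations give the back and forth construction (Lemma~\ref{lem:match}).
\item We characterize the pseudo-arc and the $P$-adic pseudo-solenoids (Theorem~\ref{thm:limit}), recovering \cite[Theorems~4.39, 5.8, and~5.22]{BK}.
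\end{itemize}

\noindent\textbf{Polyhedra and triods} (Section~\ref{sec:polyhedra}).
\begin{itemize}
\item In a polyhedron containing a triod, amalgamation fails persistently and by a fixed margin (Proposition~\ref{prop:split}).
\item We deduce the classification (Theorem~\ref{thm:polyhedra}), which is \cite[Theorem~4.61]{BK}.
\end{itemize}

\noindent\textbf{The $\sigma$-closure} (Appendix~\ref{sec:appendix}). We check that our concretely defined categories are those of~\cite{BK}.

\subsection{Preliminaries}\label{sec:prelim}

A \emph{continuum} is a non-empty compact connected metric space. It is \emph{hereditarily indecomposable} if any two intersecting subcontinua are nested. Maps are continuous, composition is written by juxtaposition, and $f\approx_\eps g$ means $\sup_x d(f(x),g(x))<\eps$. We put $\bI=[0,1]$ and $\bS=\bR/\bZ$, and $*$ is a one-point space.

An \emph{$\eps$-map} is a surjection $r$ between continua whose fibers have diameter $<\eps$. By compactness there is then $\delta>0$ such that
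\begin{equation}\label{eq:monic}
d(r(x),r(x'))\le\delta \implies d(x,x')<\eps .
\end{equation}
A continuum is \emph{$\cP$-like} if for every $\eps>0$ it has an $\eps$-map onto a member of $\cP$.

A \emph{sequence} consists of continua $X_n$ and surjections $f_n\colon X_{n+1}\to X_n$. We write $f_{n,m}\colon X_m\to X_n$ for the compositions and $\pi_n$ for the projections of the inverse limit. For each $\eps$, almost all $\pi_n$ are $\eps$-maps, so a limit of $\cP$-like continua is $\cP$-like. A map $h$ from a continuum to the limit is onto if all the maps $\pi_nh$ are.

We use the following standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:wire} If no component of a compact metric space meets both of the closed sets $A$ and $B$, then some clopen set contains $A$ and misses $B$. Every component of a proper closed subset of a continuum meets the boundary of that subset \cite[Chapter~V]{Nad}.
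\item\label{T:peano} Every Peano continuum, in particular every connected polyhedron, is an image of $\bI$. Every non-degenerate continuum maps onto $\bI$. A map from a closed subset of a continuum to a finite tree extends to the whole continuum.
\item\label{T:cohom} The homotopy classes of maps $X\to\bS$ form a group $H^1(X)$, and $H^1$ turns limits of sequences into direct limits. A map to $\bS$ is null-homotopic if and only if it lifts to $\bR$; otherwise it is \emph{essential}, and is onto. Maps to $\bS$ at distance $<1/2$ are homotopic.
\item\label{T:MS} Every arc-like or circle-like continuum is the limit of a sequence of arcs or of circles, respectively \cite{MS}.
\end{enumerate}

\section{Continua and folds}\label{sec:folds}

Folds serve two purposes: they let us exploit hereditary indecomposability, and they let us produce it.

\begin{definition}
Let $J$ be an arc in $\bI$ or $\bS$, identified affinely with $[0,1]$. The \emph{fold on $J$} is the self-map of $\bI$ or $\bS$ that is the identity off $J$, takes the values $0,1,0,1$ at the points $0,\frac13,\frac23,1$ of $J$, and is linear between these points.
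\end{definition}

\subsection{The lifting theorem}

Call $g\colon\bS\to\bS$ \emph{liftable} if for every hereditarily indecomposable continuum $X$, every $f\colon X\to\bS$, and every $\eps>0$ there is $h\colon X\to\bS$ with $gh\approx_\eps f$. The first lemma is known \cite{KM,OT,HO}; we include its proof.

\begin{lemma}\label{lem:fold}
Every fold of $\bS$ is liftable.
\end{lemma}

\begin{proof}
Let $s$ be the fold on $J=[0,1]$, let $X,f,\eps$ be as above, and let $0<\eta<\min(\eps,1/2)$. Inside $Z=f^{-1}[J]$ consider the closed sets
\[
A=\{f=0\}\subseteq E=\{f\le1-\eta\},\qquad B=\{f=1\}\subseteq F=\{f\ge\eta\}.
\]
Let $B^*$ be the union of the components of $F$ that meet $B$. It is closed, since by~\ref{T:wire} every other point of $F$ lies in a clopen subset of $F$ missing $B$. A component of $E$ meeting $A$ and a component of $F$ meeting $B$ cannot be nested, so they are disjoint. Hence~\ref{T:wire} gives a clopen subset $Z_0$ of $E$ that contains $A$ and misses $B^*$. Applied once more, it gives a clopen subset $Z_1$ of $F$ that contains $B$ and misses $Z_0$. Relative to $Z$, we have $f=1-\eta$ on the boundary of $Z_0$ and $f=\eta$ on the boundary of $Z_1$.

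Let $\tau\colon J\to J$ be $0$ on $[0,\eta]$, $1$ on $[1-\eta,1]$, and linear in between. Put
\[
h=\frac{\tau f}{3}\ \text{ on }Z_0,\qquad
h=\frac{2+\tau f}{3}\ \text{ on }Z_1,\qquad
h=\frac{2-\tau f}{3}\ \text{ on the rest of }Z.
\]
The formulas agree on the two boundaries, so $h\colon Z\to J$ is continuous, and $sh=\tau f$ is within $\eta$ of $f$. Since $h=f$ on $A\cup B$, we may extend $h$ by $f$ outside $Z$.
\end{proof}

\begin{theorem}\label{thm:lift}
Every map $\bS\to\bS$ of degree one is liftable.
\end{theorem}

\begin{proof}
Liftable maps include the homeomorphisms and are closed under composition and uniform limits. Also, if $gs$ is liftable, then so is $g$. By Lemma~\ref{lem:fold}, therefore, for a fold $s$ the map $g$ is liftable if and only if $gs$ is.

It suffices to treat a piecewise linear map $g$ of degree one that has no constant pieces and is not a homeomorphism. Its turning points cut the circle into an even number of arcs, called \emph{laps}. Record the distances that $g$ travels on the successive laps, beginning with an increasing one. This cyclic list has alternating sum $1$, and it determines $g$ up to homeomorphisms of the domain and the range. If the list has at least four entries, then the replacement
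\begin{equation}\label{eq:move}
(\dots,a,b,c,\dots)\longmapsto(\dots,a-b+c,\dots),\qquad\text{where } b\le a \text{ and } b\le c,
\end{equation}
does not affect liftability. Indeed, we recover the old list by folding the part of the new lap on which the distance travelled goes from $a-b$ to $a$.

Applying~\eqref{eq:move} repeatedly to a smallest entry, we reach a list $(1+b,b)$. If $b<1$, this is the list of a fold. If $b\ge1$, put $c=b-\frac12$ and consider the cyclic list
\[
(1+c,\ c,\ b,\ b).
\]
Cancelling its second entry gives $(1+b,b)$, and cancelling its last entry gives $(1+c,c)$. So we may decrease $b$ in steps of $\frac12$ until $b<1$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $X$ be a hereditarily indecomposable continuum and let $\eps>0$.
\begin{enumerate}
\item For all surjections $f\colon X\to\bI$ and $g\colon\bI\to\bI$ there is a surjection $h\colon X\to\bI$ with $gh\approx_\eps f$.
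\item If $g\colon\bS\to\bS$ has degree $n\ne0$ and the class of $f\colon X\to\bS$ is divisible by $n$ in $H^1(X)$, then there is $h\colon X\to\bS$ with $gh\approx_\eps f$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) After precomposing $g$ with a surjection of $\bI$, we may assume that $g$ fixes $0$ and $1$. Extend $g$ by the identity to the circle $\bR/3\bZ$; the extension has degree one. For small $\eta>0$ stretch $f$ to $f'=(1+2\eta)f-\eta$, and use Theorem~\ref{thm:lift} to find $h'$ with $gh'\approx_\eta f'$. Then $h'$ takes its values in the arc $(-1,2)$, some of them below $0$ and some above $1$. Let $c\colon\bR\to\bI$ be the nearest point retraction. The map $h=ch'$ is onto $\bI$, and $gh=cgh'$ is within $2\eta$ of $f$.

(ii) For some $r\colon X\to\bS$, the map $f-n\cdot r$ has a lift $\varphi\colon X\to\bR$. Thus $f=n\cdot f'$ with $f'=r+\varphi/n$. In the same way $g=n\cdot g'$ with $g'$ of degree one. Choose $h$ with $g'h\approx_{\eps/|n|}f'$.
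\end{proof}

\subsection{Crooked maps}

We use a variant of Bing's crookedness that refers directly to subcontinua.

\begin{definition}
A map $f$ is \emph{$\eps$-crooked} if for any two intersecting subcontinua $K,L$ of its domain, one of the sets $f[K]$, $f[L]$ lies in the open $\eps$-neighborhood of the other.
\end{definition}

\begin{lemma}\label{lem:crooked}
For $G\in\{\bI,\bS\}$ and $\eps>0$, some composition of folds of $G$ is $\eps$-crooked.
\end{lemma}

\begin{proof}
Cover $G$ by finitely many closed balls $C_i$ of radius $\eps/5$, and let $U_i$ be the concentric open balls of radius $2\eps/5$. If $f\colon G\to G$ is not $\eps$-crooked, then for some disjoint $C_i,C_j$ there are intersecting continua $K,L$ such that
\begin{equation}\label{eq:bad}
f[K]\text{ meets }C_i\text{ and misses }U_j,\qquad f[L]\text{ meets }C_j\text{ and misses }U_i .
\end{equation}
If~\eqref{eq:bad} is impossible for $f$, it is impossible for every $fs$. So it suffices, given $f$ and one pair $i,j$, to find a composition of folds $s$ that makes it impossible for $fs$.

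The closed sets $A=f^{-1}[C_i]$ and $B=f^{-1}[C_j]$ are disjoint. Hence only finitely many arcs join $A$ to $B$ and have interior disjoint from $A\cup B$. In the interior of each choose a subarc so large that $f$ sends its end near $A$ into $U_i$ and its end near $B$ into $U_j$. Let $s$ fold all these subarcs, so that $s^{-1}[A]=A$ and $s^{-1}[B]=B$.

Suppose that $K,L$ satisfy~\eqref{eq:bad} for $fs$. The continuum $K\cup L$ meets $A$ and $B$, so it contains one of our arcs. Along that arc there are consecutive points $x_1,x_2,x_3,x_4$ that $fs$ sends into $U_i,U_j,U_i,U_j$, respectively. Then $K$ contains $x_1,x_3$ and misses $x_2,x_4$. This is impossible for a connected subset of $G$.
\end{proof}

For a sequence $\tuple{X_n,f_n}$ and $m\ge1$, call $\delta>0$ \emph{fine at $m$} if each $f_{n,m}$ with $n\le m$ sends points at distance $<\delta$ to points at distance $<1/m$. Such a $\delta$ can be chosen as soon as $f_0,\dots,f_{m-1}$ are known.

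\begin{observation}\label{obs:hi}
If for infinitely many $m$ the map $f_m$ is $\delta$-crooked with $\delta$ fine at $m$, then the limit is hereditarily indecomposable. In particular, this holds if every $X_n$ is hereditarily indecomposable.
\end{observation}

\begin{proof}
Suppose that subcontinua $K,L$ of the limit intersect and that $x\in K\setminus L$ and $y\in L\setminus K$. For some $n$, both $d(\pi_n(x),\pi_n[L])$ and $d(\pi_n(y),\pi_n[K])$ are positive. They exceed $1/m$ for all large $m\ge n$, and then $\pi_{m+1}[K]$ and $\pi_{m+1}[L]$ contradict the assumption on $f_m$.
\end{proof}

\section{Generic objects}\label{sec:generic}

We recall the game from \cite{Kub22,BK}. As in~\cite{BK}, the second player will simply play crooked maps.

\begin{definition}
Let $\cK$ be a category of continua and surjections. In the \emph{Banach--Mazur game} in $\cK$, Eve and Odd build a sequence of $\cK$-maps $f_0,f_1,\dots$, with Eve choosing the even terms and Odd the odd ones. A continuum is \emph{generic over $\cK$} if Odd can force the limit to be homeomorphic to it.
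\end{definition}

\begin{observation}\label{obs:generic}
A generic continuum maps onto every $\cK$-object, since Eve may start anywhere. It is unique up to homeomorphism: if Odd follows one winning strategy while Eve applies another to the shifted sequence $f_1,f_2,\dots$, the two strategies determine the same limit.
\end{observation}

Let $\cI$ be the category of all surjections of $\bI$. For a set of primes $P$, let $\cS_P$ consist of the maps $\bS\to\bS$ whose degree is non-zero and has all its prime factors in $P$. These degrees are the integers invertible in the ring $\bZ[1/P]=\bZ[1/p:p\in P]$.

A non-empty category $\cD$ of Peano continua and surjections is \emph{dominating} if for every surjection $f\colon Y\to X$ from a Peano continuum onto a $\cD$-object and every $\eps>0$, there are a $\cD$-map $h\colon Z\to X$ and a surjection $g\colon Z\to Y$ with $h\approx_\eps fg$. By~\ref{T:peano}, this holds whenever $\cD$ has a non-degenerate object and contains all surjections between its objects, as $\cI$ does.

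\begin{proposition}\label{prop:game}
Odd can force the limit to be hereditarily indecomposable and
\begin{enumerate}
\item arc-like, when the game is played in a dominating category of Peano continua;
\item circle-like with $H^1\cong\bZ[1/P]$, when the game is played in $\cS_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
At an odd stage $m$, Odd fixes $\delta$ fine at $m$. In both cases his move will be $\delta$-crooked, so that Observation~\ref{obs:hi} applies.

(i) He takes a surjection $\gamma\colon\bI\to X_m$. By Lemma~\ref{lem:crooked} and uniform continuity there is $c\in\cI$ such that $\gamma c$ is $\delta/3$-crooked. He plays a map $f_m\approx_{\delta/3}\gamma cg$, where $g\colon X_{m+1}\to\bI$ is onto. Then $f_m$ is $\delta$-crooked. Two points in the same fiber of $g\pi_{m+1}$ have $m$th coordinates closer than $\delta$, and so $n$th coordinates closer than $1/m$ for all $n\le m$. Hence the limit is arc-like.

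(ii) He plays $f_m(t)=c(k_mt)$, where $c$ is $\delta$-crooked of degree one and $k_m$ is the product of the primes $p\le m$ in $P$. The degrees in the play then involve only primes from $P$, each of them infinitely often. By~\ref{T:cohom} the limit has $H^1\cong\bZ[1/P]$.
\end{proof}

\section{Fra\"iss\'e limits}\label{sec:fraisse}

We now show that the properties forced by Odd determine the limit, and that this limit is a Fra\"iss\'e object.

\subsection{Key notions}

\begin{definition}
Let $\cK\subseteq\cL$ be categories of continua and surjections. An $\cL$-object $U$ is
\begin{itemize}
\item \emph{cofinal} in $\tuple{\cK,\cL}$ if it has an $\cL$-map onto every $\cK$-object;
\item \emph{projective} in $\tuple{\cK,\cL}$ if, given an $\cL$-map $f\colon U\to X$, a $\cK$-map $g\colon Y\to X$, and $\eps>0$, we have $gh\approx_\eps f$ for some $\cL$-map $h\colon U\to Y$;
\item \emph{homogeneous} in $\tuple{\cK,\cL}$ if, given $\cL$-maps $f,g$ from $U$ onto the same $\cK$-object and $\eps>0$, we have $gh\approx_\eps f$ for some $\cL$-automorphism $h$ of $U$.
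\end{itemize}
``In $\cL$'' means in $\tuple{\cL,\cL}$. A \emph{Fra\"iss\'e object} of $\cL$ is one that is cofinal and projective in $\cL$. The category $\cK$ has the \emph{amalgamation property} if, given $\cK$-maps $f,g$ with a common range and $\eps>0$, we have $ff'\approx_\eps gg'$ for some $\cK$-maps $f',g'$. When $\cK$ has a single object, a sequence in $\cK$ is \emph{Fra\"iss\'e} if, given $n$, maps $f,g\in\cK$, and $\eps>0$, we have $ff_{n,m}\approx_\eps gg'$ for some $m\ge n$ and $g'\in\cK$.
\end{definition}

A cofinal homogeneous object is projective: take an $\cL$-map $e\colon U\to Y$ and apply homogeneity to $f$ and $ge$.

For the rest of this section we fix one of two settings:
\[
\text{\emph{arc case}: } G=\bI,\ \cK=\cI,\ \Lambda=0;\qquad
\text{\emph{circle case}: } G=\bS,\ \cK=\cS_P,\ \Lambda=\bZ[1/P].
\]
Put $H(X)=H^1(X)\otimes\Lambda$. Call a surjection between continua \emph{admissible} if it induces an isomorphism on $H$. Thus $\cK$ consists of the admissible self-maps of $G$. Let $\cL$ be the category of $G$-like continua $X$ with $H(X)\cong\Lambda$ and admissible maps. In the arc case these are just all arc-like continua and all surjections. By Appendix~\ref{sec:appendix}, $\cL$ is the category denoted by $\sigma\cI$ or $\sigma\cS_P$ in~\cite{BK}.

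\begin{observation}\label{obs:adm}\hfill
\begin{enumerate}
\item Every $\cL$-object has an admissible map onto $G$.
\item If $f,g$ are maps between continua with $H\cong\Lambda$ and $gf$ induces an isomorphism on $H$, then so do $f$ and $g$.
\item The limit of a sequence in $\cL$ is an $\cL$-object with admissible projections, and a map $h$ into it is admissible if all the maps $\pi_nh$ are.
\end{enumerate}
\end{observation}

\begin{proof}
Only the circle case needs comment. For~(i), a generator of the $\Lambda$-module $H(X)$, multiplied by a suitable unit, is represented by a map $X\to\bS$. This map is essential and hence onto. Claim~(ii) says that the factors of a unit of $\Lambda$ are units. Claim~(iii) follows from~\ref{T:cohom} and~(ii).
\end{proof}

The next lemma is an easy special case of \cite[Lemma~4]{MS}.

\begin{lemma}\label{lem:factor}
Let $p\colon X\to G$ be an $\cL$-map and let $\eps>0$. There is $\delta>0$ such that every $\delta$-map $r\colon X\to G$ is admissible and satisfies $ur\approx_\eps p$ for some $u\in\cK$.
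\end{lemma}

\begin{proof}
Assume $\eps<1/2$, and view $G$ as the unit interval or the unit circle in $\mathbb C$. Given $\eta>0$, choose $\delta$ so that $p$ varies by less than $\eta$ on sets of diameter $<\delta$. Cover $G$ by finitely many non-empty open sets $V_i$ whose preimages under $r$ have diameter $<\delta$. Pick $x_i\in r^{-1}[V_i]$ and a subordinate partition of unity $\varphi_i$. Then $v=\sum_ip(x_i)\varphi_i$ satisfies $|vr-p|<\eta$.

In the arc case, $[\eta,1-\eta]\subseteq v[\bI]\subseteq\bI$, and we obtain $u$ by stretching $v$ affinely onto $\bI$. In the circle case we put $u=v/|v|$. If $\eta$ is small enough in terms of $\eps$, then $ur\approx_\eps p$. In the circle case $ur$ is thus homotopic to $p$, so $u$ and $r$ are admissible by Observation~\ref{obs:adm}~(ii).
\end{proof}

\subsection{Back and forth by nested relations}

Call a continuum $Y$, not necessarily in $\cL$, \emph{projective} if for every admissible $q\colon Y\to G$, every $u\in\cK$, and every $\eps>0$ there is an admissible $q'\colon Y\to G$ with $uq'\approx_\eps q$. For $\cL$-objects this is projectivity in $\tuple{\cK,\cL}$.

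\begin{lemma}\label{lem:match}
Let $X$ be an $\cL$-object, let $Y$ be a projective continuum, and let $p\colon X\to G$ and $q\colon Y\to G$ be admissible. For every $\eps>0$ there is an admissible $h\colon Y\to X$ with $ph\approx_\eps q$. If $X$ and $Y$ are both projective $\cL$-objects, then $h$ can be chosen to be a homeomorphism.
\end{lemma}

\begin{proof}
For admissible $p,q$ and $\delta>0$ consider the relation
\[
R(p,q,\delta)=\{(x,y)\in X\times Y: d(p(x),q(y))\le\delta\}.
\]
It is closed and projects onto both factors. We claim that for every $\eta>0$ it contains a relation $R(p',q',\delta')$ of the same kind in which any two points related to the same $y$ are closer than $\eta$.

Indeed, Lemma~\ref{lem:factor} gives an admissible $\eta$-map $p'\colon X\to G$ and $u\in\cK$ with $up'\approx_{\delta/3}p$. Projectivity gives an admissible $q'$ with $uq'\approx_{\delta/3}q$. For small $\delta'$, the inclusion follows from the uniform continuity of $u$, and the second requirement follows from~\eqref{eq:monic} applied to $p'$.

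Assume $\eps<1/2$. Start with $R(p,q,\eps/2)$ and apply the claim repeatedly, with $\eta\to0$. By compactness, the intersection of the resulting relations projects onto both factors. It is closed and relates each $y$ to exactly one $x$, so it defines a continuous surjection $h\colon Y\to X$. We have $ph\approx_\eps q$, and $h$ is admissible by Observation~\ref{obs:adm}~(ii). If both continua are projective $\cL$-objects, exchange their roles at every other step. Then $h$ is also injective.
\end{proof}

\subsection{The pseudo-arc and the pseudo-solenoids}

\begin{theorem}\label{thm:limit}
The following conditions on an $\cL$-object $U$ are equivalent, and up to homeomorphism exactly one object satisfies them.
\begin{enumerate}[widest=viii]
\item $U$ is hereditarily indecomposable and, in the circle case, $H^1(U)\cong\bZ[1/P]$.
\item $U$ is projective in $\tuple{\cK,\cL}$.
\item $U$ is homogeneous in $\tuple{\cK,\cL}$.
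\item $U$ is projective in $\cL$.
\item $U$ is homogeneous in $\cL$.
\item $U$ is the limit of a Fra\"iss\'e sequence in $\cK$.
\item $U$ is generic over $\cK$.
\item $U$ is generic over $\cL$.
\end{enumerate}
This object is cofinal in $\cL$, and every sequence in $\cK$ with limit $U$ is Fra\"iss\'e. In the arc case, $U$ is generic over every dominating category of Peano continua.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:game}, some sequence in $\cK$ has a limit satisfying~(i). Corollary~\ref{cor:lift} gives (i)$\implies$(ii). Here, in the circle case, $H^1(U)$ is divisible by the degree of every $\cK$-map, and a close lift is admissible by Observation~\ref{obs:adm}~(ii). By Lemma~\ref{lem:match} and Observation~\ref{obs:adm}~(i), an object satisfying~(ii) is cofinal in $\cL$ and unique up to homeomorphism. So (i) and (ii) describe one and the same continuum.

For (ii)$\implies$(v), let $f,g\colon U\to X$ be $\cL$-maps and let $\eps>0$. By Lemma~\ref{lem:factor} there is an admissible $\eps$-map $r\colon X\to G$; take $\delta$ as in~\eqref{eq:monic}. Lemma~\ref{lem:match} gives a homeomorphism $h$ of $U$ with $rgh\approx_\delta rf$, and so $gh\approx_\eps f$. The implications (v)$\implies$(iii) and (iv)$\implies$(ii) are trivial. Since cofinal homogeneous objects are projective, Observation~\ref{obs:adm}~(i) gives (iii)$\implies$(ii), and (ii) gives~(iv) through~(v). Thus (i)--(v) are equivalent.

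Next let $U$ be the limit of any sequence in $\cK$. As $\pi_m$ is onto, the condition $ff_{n,m}\approx_\eps gg'$ can be written as $f\pi_n\approx_\eps g(g'\pi_m)$. By Lemma~\ref{lem:factor}, the maps $f\pi_n$ with $f\in\cK$ and $n\ge0$ are dense among the admissible maps $U\to G$. Hence the sequence is Fra\"iss\'e if and only if $U$ satisfies~(ii). This settles~(vi).

By Observation~\ref{obs:generic}, it remains to show that the continuum $U$ satisfying~(i) is generic in each of the games. Over $\cK$ and over dominating categories, this follows from Proposition~\ref{prop:game} and uniqueness. In $\cL$, cofinality lets Odd answer every move by a map with domain $U$. The outcome is then a limit of copies of $U$ under admissible maps. It is hereditarily indecomposable by Observation~\ref{obs:hi}. In the circle case the bonding maps induce isomorphisms of $H^1(U)=H(U)$. So the outcome satisfies~(i).
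\end{proof}

Condition~(i) identifies $U$ as the \emph{pseudo-arc} $\bP$ in the arc case and as the \emph{$P$-adic pseudo-solenoid} $\bP_P$ in the circle case. Indeed, the latter is defined in~\cite{BK} as a hereditarily indecomposable limit of circles whose degrees have formal product $\prod_{p\in P}p^\infty$ up to finitely many factors, and such a limit satisfies~(i) by~\ref{T:cohom}. Taking $n=0$ in the definition of a Fra\"iss\'e sequence, we also obtain the following.

\begin{corollary}\label{cor:AP}
The categories $\cI$ and $\cS_P$ have the amalgamation property.
\end{corollary}

\section{Polyhedra and triods}\label{sec:polyhedra}

From now on all surjections are allowed. We first deal with the circle, and then with the polyhedra that contain a triod.

\subsection{The universal pseudo-solenoid}

Let $\Pi$ be the set of all primes. The continuum $\bP_\Pi$ is the \emph{universal pseudo-solenoid}. The following facts are due to Rogers (see \cite{Rog} and \cite[Section~5.2]{BK}); the division argument is in the spirit of Fort~\cite{For}.

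\begin{proposition}\label{prop:universal}
The continuum $\bP_\Pi$ maps onto every arc-like and every circle-like continuum. Every surjection $\bP_\Pi\to\bP_\Pi$ is admissible in the circle case with $P=\Pi$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:lift}~(i), $\bP_\Pi$ is projective in the sense of the arc case. So it maps onto every arc-like continuum by Lemma~\ref{lem:match}. Write a circle-like continuum $X$ as a limit of circles. If infinitely many degrees vanish, then the projections lift to $\bR$, and the lifts show that $X$ is arc-like. Otherwise $X$ is the limit of a sequence in $\cS_\Pi$, and Theorem~\ref{thm:limit} applies.

Let $f\colon\bP_\Pi\to\bP_\Pi$ be onto and let $q\colon\bP_\Pi\to\bS$ be essential. Since $H^1(\bP_\Pi)\cong\bQ$, it suffices to show that $qf$ is essential. Suppose that $qf$ has a real-valued lift $\varphi$. For every $n\ge1$ we can write $q=n\cdot r$ as in Corollary~\ref{cor:lift}~(ii), and $r$ is essential, hence onto. The map $rf-\varphi/n$ takes finitely many values in $\bS$, so it is constant. As $\varphi$ is bounded, $rf$ is not onto for large $n$, a contradiction.
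\end{proof}

\subsection{Evasion on a triod}

Let $Q$ be a connected polyhedron other than a point, an arc, or a circle. It has a $2$-simplex or a vertex of degree at least three. Hence it contains a \emph{triod} $T$, a union of three arcs, the \emph{legs}, any two of which meet only in their common end $o$. The other ends $a_k$ are the \emph{tips}; legs and tips are indexed by the integers modulo $3$. The \emph{tour} of $T$ is a $3$-periodic map $\omega\colon\bR\to T$ that on $[k,k+1]$ runs along the $k$th leg from $o$ to $\omega(k+\frac12)=a_k$ and back. Call $\eps>0$ \emph{small for $T$} if every tip is farther than $2\eps$ from the other two legs.

Given $-1=t_0\le t_1\le\dots\le t_n=M$ and reals $s_1,\dots,s_n$, form the vertical segments $\{s_i\}\times[t_{i-1},t_i]$ and the horizontal segments from $(s_i,t_i)$ to $(s_{i+1},t_i)$. We call their union a \emph{staircase} in $\bR\times[-1,M]$. At a point $(s,t)$ off the staircase, the sign of $s-s_i$, where $t\in[t_{i-1},t_i]$, is well defined and locally constant. So the staircase separates the points with $s<\min s_i$ from those with $s>\max s_i$.

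The next lemma says that a walker who moves back and forth along the tour can stay away from any path known in advance.

\begin{lemma}\label{lem:evade}
Let $\eps$ be small for $T$ and let $\mu\colon[-1,M]\to Q$ be a path. For some integer $N$ there is a staircase in $(0,N)\times[-1,M]$ on which $d(\omega(s),\mu(t))>\eps$ and for which every $\omega(s_i)$ is a tip.
\end{lemma}

\begin{proof}
The closed $\eps$-balls $B_k$ around the three tips are disjoint. Let $t_1$ be the first time at which $\mu$ is in one of them. Let $t_{i+1}$ be the first time after $t_i$ at which $\mu$ is in a ball not containing $\mu(t_i)$. By uniform continuity this gives a finite, possibly empty, list $t_1,\dots,t_{n-1}$. Put $t_0=-1$ and $t_n=M$.

On $[t_{i-1},t_i]$ the path meets at most two balls, so it misses some $B_{k_i}$. Only the residues modulo $3$ matter, so we may choose integers $k_i\ge0$ with $|k_{i+1}-k_i|\le1$. Put $s_i=k_i+\frac12$ and take $N>\max k_i$. The required inequality holds on the vertical segments by the choice of $k_i$. On the horizontal segment at height $t_i$, the point $\omega(s)$ stays in the legs $k_i$ and $k_{i+1}$, whereas $\mu(t_i)$ lies in a ball other than $B_{k_i}$ and $B_{k_{i+1}}$. So the inequality holds there as well.
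\end{proof}

Now fix a triod $T\subsetneq Q$ and a point $e\in Q\setminus T$. Let $T'\subseteq T$ be a triod obtained by shortening all three legs, and let $\omega,\omega'$ be the two tours. Fix $\eps$ small for both triods and such that $d(e,T)>\eps$ and $d(a_k,T')>\eps$ for all tips $a_k$ of $T$. Let $\cW$ be the set of surjections $Q\to Q$ that fix $T$ pointwise. It is closed under composition.

\begin{proposition}\label{prop:split}
For every $w\in\cW$ there are $f,g\in\cW$ such that no continuum $Z$ admits surjections $\varphi,\psi\colon Z\to Q$ with $wf\varphi\approx_\eps wg\psi$.
\end{proposition}

\begin{proof}
Take a surjection $\gamma\colon[-1,0]\to Q$ with $\gamma(0)=o$. Apply Lemma~\ref{lem:evade} to $T$ and $w\gamma$, obtaining $N$ and a first staircase. Let $\alpha\colon[-1,N]\to Q$ be $\gamma$ on $[-1,0]$ and $\omega$ on $[0,N]$. Next apply the lemma to $T'$ and $w\alpha$, obtaining $N'$ and a second staircase. Let $\beta\colon[-1,N']\to Q$ be $\gamma$ on $[-1,0]$ and $\omega'$ on $[0,N']$. Put
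\[
C=\{(s,t)\in[-1,N]\times[-1,N']: d(w\alpha(s),w\beta(t))\le\eps\}.
\]
Prolong the last vertical segment of the first staircase up to height $N'$. The result misses $C$, because $w$ fixes $T$ and $w\beta(t)\in T'$ for $t\ge0$. The second staircase, with its coordinates exchanged, also misses $C$. Consequently,
\begin{equation}\label{eq:barrier}
\text{no connected subset of $C$ joins $[-1,0]^2$ to a point with $s=N$ or $t=N'$.}
\end{equation}

Form a tree $Y$ from disjoint copies of $T$ and $[-1,N]$ by identifying $o$ with $N$. By~\ref{T:peano} there is $\rho\colon Q\to Y$ that is the identity on $T$ and sends $e$ to $-1$. It is onto because $Q$ is connected. Put $f=(\id_T\cup\alpha)\rho$, which belongs to $\cW$. Define $Y'$, $\rho'$, and $g=(\id_T\cup\beta)\rho'$ in the same way, attaching $[-1,N']$ to $T$.

Suppose that $wf\varphi\approx_\eps wg\psi$ for surjections $\varphi,\psi\colon Z\to Q$. Consider $\theta=(\rho\varphi,\rho'\psi)\colon Z\to Y\times Y'$ and the closed set
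\[
F=\theta^{-1}\bigl[[-1,N]\times[-1,N']\bigr].
\]
Then $\theta[F]\subseteq C$, and $F\ne Z$ because $\rho\varphi$ is onto. Since $[-1,N)\times[-1,N')$ is open in $Y\times Y'$, the boundary of $F$ is sent to points with $s=N$ or $t=N'$. Choose $z$ with $wf\varphi(z)=e$. Neither $wf\varphi(z)$ nor $wg\psi(z)$ lies in $T$, so $\theta(z)\in[-1,0]^2$. By~\ref{T:wire}, the component of $z$ in $F$ meets the boundary of $F$. Its image under $\theta$ contradicts~\eqref{eq:barrier}.
\end{proof}

\begin{corollary}[Russo~\cite{Rus}]\label{cor:russo}
No continuum maps onto every $Q$-like continuum.
\end{corollary}

\begin{proof}
Given a continuum $Z$, let $p_0,p_1,\dots$ be dense in the separable space of maps $Z\to Q$. Having chosen $f_0,\dots,f_{n-1}\in\cW$, apply Proposition~\ref{prop:split} to $w=f_{0,n}$. At least one of the two resulting maps, which we take as $f_n$, is such that no surjection $\varphi\colon Z\to Q$ satisfies $wf_n\varphi\approx_{\eps/2}p_n$. If $h$ mapped $Z$ onto the limit of this sequence, then $\pi_0h=f_{0,n}f_n(\pi_{n+1}h)$ would be at distance at least $\eps/2$ from every $p_n$.
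\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:polyhedra}
Let $\cP$ be a non-empty family of non-empty connected polyhedra, considered up to homeomorphism, and let $\sigma\cP$ be the class of $\cP$-like continua. Regard both as categories with all surjections as morphisms.
\begin{enumerate}
\item The following are equivalent: $\sigma\cP$ has a Fra\"iss\'e object; $\cP$ has the amalgamation property; $\cP\subseteq\{*,\bI\}$. The Fra\"iss\'e object is $*$ if $\cP=\{*\}$, and $\bP$ otherwise.
\item The following are equivalent: there is a generic object over $\sigma\cP$; there is a cofinal object in $\sigma\cP$; $\cP\subseteq\{*,\bI,\bS\}$. The generic object is $\bP_\Pi$ if $\bS\in\cP$, and the object from~\textup{(i)} otherwise.
\item There is always a generic object over $\cP$. It is $*$ if $\cP=\{*\}$, and $\bP$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
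The case $\cP=\{*\}$ is trivial, so we exclude it. Then $\cP$ is a dominating category of Peano continua, and (iii) is contained in Theorem~\ref{thm:limit}.

(ii) A generic object is cofinal by Observation~\ref{obs:generic}, and the existence of a cofinal object implies $\cP\subseteq\{*,\bI,\bS\}$ by Corollary~\ref{cor:russo}. Conversely, assume this inclusion. As $\cP$ is finite, each $\cP$-like continuum is $Q$-like for a single $Q\in\cP$. Let $U=\bP_\Pi$ if $\bS\in\cP$, and $U=\bP$ otherwise. By Proposition~\ref{prop:universal} or Theorem~\ref{thm:limit}, $U$ is cofinal in $\sigma\cP$ and all its self-surjections are admissible. So Odd wins by always returning to $U$, exactly as at the end of the proof of Theorem~\ref{thm:limit}.

(i) For $\cP=\{\bI\}$ use Theorem~\ref{thm:limit} and Corollary~\ref{cor:AP}. Adding the point changes nothing: it is not cofinal, and all diagrams ending in it commute.

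Conversely, suppose that $\sigma\cP$ has a Fra\"iss\'e object or that $\cP$ has the amalgamation property, and let $Q\in\cP$. In either case, for all surjections $f,g\colon Q\to Q$ and $\eps>0$, some continuum has surjections $\varphi,\psi$ onto $Q$ with $f\varphi\approx_\eps g\psi$. Proposition~\ref{prop:split} with $w=\id_Q$ shows that $Q\in\{*,\bI,\bS\}$. To exclude the circle (compare \cite[Example~1]{Rog}), take a surjection $r\colon\bS\to\bI$, and let $f$ and $g$ be $r$ and $2r$ reduced modulo~$1$. If $f\varphi\approx_{1/4}g\psi$, then by connectedness the real function $r\varphi-2r\psi$ stays within $1/4$ of a single integer. This is impossible, because $r\varphi$ has range $[0,1]$ and $2r\psi$ has range $[0,2]$.
\end{proof}

\appendix

\section{Appendix: The \texorpdfstring{$\sigma$}{sigma}-closure}\label{sec:appendix}

Let $G,\cK,\cL$ be as in Section~\ref{sec:fraisse}. In~\cite{BK}, the role of $\cL$ is played by the \emph{$\sigma$-closure} $\sigma\cK$. This is the smallest category of compact metric spaces that contains $\cK$, is closed under uniform limits of maps, contains the limit of every sequence in $\cK$ together with its projections $\pi_n$, and contains a map $h$ into such a limit whenever it contains all the maps $\pi_nh$. The following is needed only to match our statements with theirs.

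\begin{proposition}
$\cL=\sigma\cK$.
\end{proposition}

\begin{proof}
A uniform limit $f$ of $\cL$-maps $f_k\colon X\to Y$ is onto. In the circle case, take an admissible $q\colon Y\to\bS$. Then $qf$ is homotopic to $qf_k$ for large $k$, so $f$ is admissible by Observation~\ref{obs:adm}~(ii). Together with Observation~\ref{obs:adm}~(iii), this gives $\sigma\cK\subseteq\cL$.

Conversely, by~\ref{T:MS} every $\cL$-object is the limit of a sequence of copies of $G$. Almost all projections are admissible by Lemma~\ref{lem:factor}, so almost all bonding maps lie in $\cK$, and we may discard the initial ones. Let $f\colon X\to Y$ be an $\cL$-map, with $X$ and $Y$ represented in this way and with projections $\pi_m$ and $\pi'_n$, respectively. By Lemma~\ref{lem:factor}, each $\pi'_nf$ is a uniform limit of maps $u\pi_m$ with $u\in\cK$. Hence all the maps $\pi'_nf$ belong to $\sigma\cK$, and so does $f$.
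\end{proof}

\end{document}
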